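\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Gs}{G^{\star}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\title{Stochastic Vertex Cover Below the Per-Vertex Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the stochastic vertex cover problem, each edge of a known $n$-vertex graph is realized independently with probability $p$, and one must cover the realized edges after querying few edges. Van den Brand et al.\ (2026) gave a $(1+\eps)$-approximation with $O(n/(\eps^5p))$ non-adaptive queries. For $p\le\eps^C$, where $C$ is an absolute constant, we reduce this to $\frac{n}{\eps p}\log^{1/2+o(1)}(1/\eps)$, and we show that $\Omega(n/(\eps p))$ queries are needed. No bound on the number of queries \emph{per vertex} can give this result: we prove that the optimal per-vertex bound is $\Theta(\log(1/\eps)/(\eps p))$ whenever $p\le\eps/\log(1/\eps)$. Finally, for all $p\le1/2$ the total query complexity is $n\,(1/(\eps p)+1/\eps^2)$ up to a factor $\eps^{o(1)}$, even if queries may be adaptive.
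\end{abstract}

\section{Introduction}

An instance of \emph{stochastic vertex cover} consists of a base graph $G=(V,E)$ on $n$ vertices and a probability $p$. A hidden subgraph $\Gs$ contains each edge of $G$ independently with probability $p$. An algorithm may ask whether chosen edges belong to $\Gs$, and must then output a vertex cover of $\Gs$ of nearly minimum expected size.

This query model has been studied most for matchings, from Blum et al.~\cite{Blum} to Azarmehr et al.~\cite{ABGR}. Behnezhad, Blum and Derakhshan~\cite{BBD} brought it to vertex cover. They obtained a $(2+\eps)$-approximation with $O(1/(\eps^3p))$ queries per vertex, and proved that any constant ratio needs $\Omega(n/p)$ queries in total. For bipartite graphs they reached ratio $1+\eps$ with a triple-exponential dependence on $1/p$, and asked for a polynomial one. For general graphs, Derakhshan, Durvasula and Haghtalab~\cite{DDH} reached ratio $3/2+\eps$ with $O(n/(\eps p))$ queries. Derakhshan, Saneian and Xun~\cite{DSX} reached $1+\eps$ with a superlinear number of queries, governed by the density of Ruzsa--Szemer\'edi graphs.

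Van den Brand et al.~\cite{vdB} then achieved ratio $1+\eps$ with $O(n/(\eps^5p))$ non-adaptive queries. This settles the dependence on $n$ and $p$. It leaves open the dependence on $\eps$, the number of queries needed at a single vertex, and the value of adaptivity. We address all three.

\subsection{Our Results}

Throughout, $\Lambda=\ln(1/\eps)$, $c>0$ is a sufficiently small absolute constant, $C$ is a sufficiently large one, and $\eps\in(0,c)$. We write $\opt$ for the expected size of a minimum vertex cover of $\Gs$.

\begin{theorem}[Total queries]\label{thm:total}
For $p\le\eps^C$ there is a deterministic non-adaptive $(1+\eps)$-approximation that makes
\[
O\Bigl(\frac{n}{\eps p}\,\sqrt{\Lambda}\,(\ln\Lambda)^{5/2}\Bigr)
\]
queries. For $p<c$, every non-adaptive $(1+\eps)$-approximation makes $\Omega(n/(\eps p))$ queries on some graph.
\end{theorem}

The next theorem covers all $p$. It also shows that Theorem~\ref{thm:total} is out of reach of any per-vertex bound.

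\begin{theorem}[Queries per vertex]\label{thm:vertex}
For every $p\in(0,1]$ there is a deterministic non-adaptive $(1+\eps)$-approximation that makes at most
\[
D=O\Bigl(\frac{\Lambda}{\eps p}+\frac{\Lambda^2}{\eps^2}\Bigr)
\]
queries at each vertex and $O(D\cdot\opt)$ in total. A randomized version runs in polynomial time, apart from two minimum vertex cover computations on subgraphs of $G$. For $p<c$, every non-adaptive $(1+\eps)$-approximation makes $\Omega(\Lambda/(\eps p))$ queries at some vertex of some graph.
\end{theorem}

Thus the per-vertex complexity is $\Theta(\Lambda/(\eps p))$ for $p\le\eps/\Lambda$. On bipartite graphs the randomized algorithm runs in polynomial time, which answers the question of~\cite{BBD}. Our last result shows that neither term of $D$ can be improved by a power of $\eps$, even with unlimited adaptivity.

\begin{theorem}[Adaptive queries]\label{thm:adaptive}
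Fix $\gamma>0$. For all sufficiently small $\eps$ and all $p\le1/2$, there are arbitrarily large graphs on which every adaptive $(1+\eps)$-approximation makes at least $\eps^{\gamma}n\,(1/(\eps p)+1/\eps^2)$ queries in expectation.
\end{theorem}

\subsection{Our Techniques}

\paragraph{Containers from one sample.}
As in~\cite{vdB}, we fix a set $U$, query the edges inside it, and put all other vertices in the cover. To choose $U$, we simulate one realization and find a maximum independent set in it. After a few deletions, this set is $O(\Lambda/p)$-degenerate in $G$. We grow it into a set $U$ of small maximum degree, using only a few bits of information about the sample. Concentration then shows that $U$ is almost as good for the true realization.

This last step follows the union-bound-and-concentration argument of~\cite{vdB}. The growing step is a container algorithm in the tradition of Kleitman and Winston~\cite{KW}; containers for sparse sets appear in~\cite{ST,Nen,Seth}. Our variant keeps vertex weights, which lets it lose only a factor $O(1/\eps)$ between degeneracy and maximum degree.

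\paragraph{Thinning the container.}
To go below $n\Lambda/(\eps p)$ we must change the independent set $J$ itself. Delete a small random set $R$ of vertices and forget its edges. Given the remaining graph, $J$ splits into a predictable part $K_R$ and a \emph{spread} part. The spread part can be resampled to lie inside a sparse random set of vertices, which touches few edges. The tools here are spread approximations~\cite{KZ} and the spread lemma~\cite{ALWZ,FKNP,MNSZ}.

\paragraph{Two observers.}
The main new step shows that the predictable part is sparse. Take two independent sets $R,R'$. An observer who ignores $R$ predicts $K_R\cap R'$, and one who ignores $R'$ predicts $K_{R'}\cap R$. Neither sees the edges between these two sets. Yet all those edges are absent, since both sets lie in $J$. So there cannot be many of them.

\paragraph{Roadmap.}
Section~\ref{sec:alg} describes the algorithm. Sections~\ref{sec:container} and~\ref{sec:thin} prove the upper bounds of Theorems~\ref{thm:vertex} and~\ref{thm:total}, respectively. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:conc} proves two auxiliary lemmas.

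\section{The Algorithm}\label{sec:alg}

\subsection{Notation and Terminology}

We write $\tau$ and $\alpha$ for the vertex cover and independence numbers, so $\opt=\E\tau(\Gs)$. Neighborhoods $N(v)$, degrees and the edge counts $e(S)$, $e(S,T)$ refer to the base graph unless stated otherwise. Entropy $\Ent$ and Kullback--Leibler divergence use natural logarithms.

\subsection{The Stochastic Vertex Cover Problem}

As in~\cite{BBD,vdB}, a $(1+\eps)$-approximation must output a vertex cover of $\Gs$ with probability one, of expected size at most $(1+\eps)\opt$. It is \emph{non-adaptive} if its query set is chosen independently of $\Gs$. Computation is unrestricted unless we say otherwise. Our lower bounds allow randomized algorithms and arbitrary query sets.

\subsection{Description of the Algorithm}

Given $U\subseteq V$, query all edges of $G[U]$, and output $V\setminus U$ together with a minimum vertex cover of $\Gs[U]$. This is a vertex cover of $\Gs$, of expected size
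\[
\cost(U)=|V\setminus U|+\E\tau(\Gs[U])=n-\E\alpha(\Gs[U])\ \ge\ \opt .
\]
Our deterministic algorithms choose the $U$ of least cost within the query budget, as in~\cite{vdB}. It therefore suffices to show that a good $U$ exists. We use two lemmas, proved in Section~\ref{sec:conc}. They are versions of Lemma~4.4 and Theorem~1.2 of~\cite{vdB}.

\begin{lemma}\label{lem:struct}
There is a set $S\subseteq V$ with $|S|\le8\,\opt$ and $e(V\setminus S)\le2\,\opt/p$.
\end{lemma}

\begin{lemma}\label{lem:conc}
Fix $U\subseteq V$ and let $Z=\tau(\Gs[U])$. For $0<\eta\le1$ we have $\E e^{\eta(\E Z-Z)}\le e^{2\eta^2\opt}$.
\end{lemma}

\section{Containers of Small Maximum Degree}\label{sec:container}

In this section $\eps=2^{-L}$ for an integer $L$, and
\[
\kappa=4\Lambda/p,\qquad D=8\kappa/\eps+L\Lambda/\eps^2 .
\]
Let $G'$ be a simulated realization, independent of $\Gs$, and let $I$ be a maximum independent set of $G'$. We control selection bias with the following standard argument (compare~\cite{RZ}).

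\begin{lemma}\label{lem:questions}
Suppose a deterministic procedure asks yes/no questions about $G'$, each determined by the earlier answers. Let $\Phi$ be the sequence of answers, with $n_{\rm yes}$ positive and $n_{\rm no}$ negative ones. For each possible sequence $\varphi$, let $X_\varphi\ge0$ be a function of $G'$ with $\E X_\varphi\le1$. Then for $0<q\le1/2$,
\[
\E\ln X_\Phi\le\ln(1/q)\,\E n_{\rm yes}+2q\,\E n_{\rm no}.
\]
\end{lemma}
\begin{proof}
The weights $w(\varphi)=q^{n_{\rm yes}}(1-q)^{n_{\rm no}}$ sum to at most $1$. By Jensen's inequality, $\E\ln(w(\Phi)X_\Phi)\le\ln\sum_\varphi w(\varphi)\E X_\varphi\le0$. Now use $-\ln(1-q)\le2q$.
\end{proof}

\subsection{The independent set is nearly degenerate}

\begin{lemma}\label{lem:edges}
$\E\,e(I)\le16\,\opt/p$.
\end{lemma}
\begin{proof}
Take $S$ from Lemma~\ref{lem:struct}. For $T\subseteq S$, let $B_T$ be the set of vertices outside $S$ with a $G'$-edge to $T$, and put
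\[
X_T=\mathbf 1[T\text{ is independent in }G']\,
\exp\Bigl(\tfrac p2e(T)+\tfrac p2e\bigl(T,V\setminus(S\cup B_T)\bigr)-|B_T|\Bigr).
\]
This is a product of independent factors: one for the edges inside $T$, and one for each $w\notin S$. The first has mean at most $1$. With $y=(1-p)^{|N(w)\cap T|}$, the factor of $w$ has mean at most $\sqrt y+(1-y)/e\le1$. So $\E X_T\le1$.

For $T=I\cap S$, Jensen's inequality now gives $\E\ln X_T\le|S|\ln2$. Since $B_T$ is disjoint from $I$,
\[
\tfrac p2\,\E[e(T)+e(T,I\setminus S)]\le(8\ln2+1)\opt.
\]
Adding $e(V\setminus S)\le2\,\opt/p$ finishes the proof.
\end{proof}

Let $K$ be the largest subset of $I$ such that $G[K]$ has minimum degree at least $\kappa$, possibly empty. Put $J=I\setminus K$ and $\bar J=V\setminus J$. Repeatedly removing vertices of degree below $\kappa$ from $G[I]$ orients $G[J]$ with all out-degrees at most $\kappa$.

\begin{lemma}\label{lem:core}
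$\E|K|\le18\eps\,\opt$.
\end{lemma}
\begin{proof}
Enlarge $S$ to $S'$ by adding the vertices of degree at least $\kappa/2$ in $G[V\setminus S]$. Since $p\kappa\ge8$, we have $|S'|\le9\,\opt$. Every vertex of $K\setminus S'$ has at least $\kappa/2$ neighbors in $K\cap S$.

Ask whether $v\in K$, first for each $v\in S'$, and then for each other $v$ with at least $\kappa/2$ neighbors in $K\cap S$. The answers determine $K$. We have $n_{\rm yes}=|K|$ and $n_{\rm no}\le|S'|+|V\setminus I|+4e(I)/\kappa$, so $\E n_{\rm no}\le18\,\opt$.

Apply Lemma~\ref{lem:questions} with $q=\eps$ to the variables $\mathbf 1[K\text{ is independent in }G']\,e^{p\,e(K)}$. Since $p\,e(K)\ge2\Lambda|K|$, it gives $2\Lambda\E|K|\le\Lambda\E|K|+36\eps\,\opt$.
\end{proof}

\subsection{The \textsc{Container} procedure}

Each vertex has a level $a(v)\in\{0,\dots,L\}$, initially $0$, and a weight $z(v)=2^{a(v)}$. We write $z(T)=\sum_{v\in T}z(v)$. A vertex is \emph{active} if $a(v)<L$.

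\begin{quote}
\textbf{Algorithm:} \textsc{Container}
\begin{enumerate}
\item Go through the vertices $u$ in a fixed order. While the set $N$ of active neighbors of $u$ has $|N|>D$ and $z(N\cap J)\le|N|/4$, \emph{raise} all levels in $N$ by one.
\item Let $A=\{v:a(v)\ge1\}$. If $A\ne\emptyset$ and $z(A\cap J)>4|\bar J|$, \emph{lower} all levels in $A$ by one and return to Step 1.
\item Output the set $U$ of active vertices with at most $D$ active neighbors.
\end{enumerate}
\end{quote}

The procedure learns about $J$ only through the two inequalities that involve $z$. We regard them as questions, asked only when $|N|>D$ or $A\neq\emptyset$, respectively. Put $M=|\bar J|+e(J)/\kappa$.

\begin{lemma}\label{lem:container}
The graph $G[U]$ has maximum degree at most $D$. Moreover,
\[
|J\setminus U|\le8\eps M,\qquad n_{\rm yes}\le4L|\bar J|/D,\qquad n_{\rm no}\le2LM.
\]
\end{lemma}
\begin{proof}
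The degree bound is immediate. If $\bar J=\emptyset$, no raise is possible. In general, consider the potential
\[
\sum_{v\in\bar J}a(v)-\sum_{v\in J}(z(v)-1),
\]
which starts at $0$ and never exceeds $L|\bar J|$. A raise increases it by
\[
|N\cap\bar J|-z(N\cap J)\ge|N|-2z(N\cap J)\ge D/2.
\]
A lowering increases it by at least $z(A\cap J)/2-|\bar J|>|\bar J|$. So there are at most $2L|\bar J|/D$ raises and at most $L$ passes through Step 1. Each lowering reduces the maximum level, so there are no more lowerings than raises. This bounds $n_{\rm yes}$.

A negative answer at $u$ means $z(N\cap J)>D/4\ge2\kappa/\eps$. As weights are at most $1/\eps$, the vertex $u$ has more than $2\kappa$ neighbors in $J$. There are at most $M$ such vertices, and each gives at most one negative answer per pass. Step 2 gives at most one more, and only if $|\bar J|\ge1$. This bounds $n_{\rm no}$.

At the end $z(A\cap J)\le4|\bar J|$, so at most $4\eps|\bar J|$ vertices of $J$ are inactive. Now let $u\in J\setminus U$ be active. During the last pass, weights only grew and the active set only shrank. So $u$ gave a negative answer in that pass, and $z(N(u)\cap J)>2\kappa/\eps$ at the end. The out-neighbors of $u$ in $G[J]$ account for at most $\kappa/\eps$ of this weight, so its in-neighbors account for more than $\kappa/\eps$.

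Summed over all of $J$, the weight of in-neighbors is
\[
\sum_{v\in J}z(v)\deg^+(v)\le e(J)+\kappa\,z(A\cap J)\le4\kappa M.
\]
Hence there are at most $4\eps M$ such vertices $u$.
\end{proof}

\subsection{Using \textsc{Container} to prove Theorem~\ref{thm:vertex}}

By Lemmas~\ref{lem:edges} and~\ref{lem:core}, $\E|\bar J|\le(1+18\eps)\opt$ and $\E M\le4\,\opt$. Since $J$ is independent in $G'$,
\[
\E\bigl[|V\setminus U|+\tau(G'[U])\bigr]\le\E\bigl[|\bar J|+|J\setminus U|\bigr]\le(1+50\eps)\opt .
\]
The answers determine $U$. By Lemma~\ref{lem:conc}, we may apply Lemma~\ref{lem:questions} with $q=\eps^3$ to the variables
\[
\exp\bigl(\eps\,[\cost(U)-|V\setminus U|-\tau(G'[U])]-2\eps^2\opt\bigr).
\]
Using $D\ge L\Lambda/\eps^2$, we get
\[
\E\,\cost(U)\le(1+52\eps)\opt+\frac1\eps\Bigl(\frac{24L\Lambda}{D}+16L\eps^3\Bigr)\opt\le(1+92\eps)\opt .
\]
Rescaling $\eps$ gives the randomized algorithm, and some outcome for $U$ gives the deterministic one. By Lemma~\ref{lem:struct}, $e(U)\le8D\,\opt+2\,\opt/p=O(D\cdot\opt)$. The only steps that may not take polynomial time are finding $I$ and covering $\Gs[U]$. \qed

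\section{Thinning the Container}\label{sec:thin}

In this section $p\le\eps^C$. By Theorem~\ref{thm:vertex} we may replace $G$ by $G[U]$, and so assume that $G$ has maximum degree at most $D_0=O(\Lambda/(\eps p))$. Put
\[
\lambda=5\ln\Lambda,\qquad D_1=\frac{\sqrt{\lambda\Lambda}}{\eps p}.
\]
We will find a set of cost $(1+O(\eps\lambda^2))\opt$ that spans $O(nD_1)$ edges. Rescaling $\eps$ then gives the upper bound of Theorem~\ref{thm:total}.

\subsection{Three tools}

The following lemmas are known in essence. We include proofs of the exact forms that we need. A random set $Y$ is \emph{$\sigma$-spread} if $\Pr[T\subseteq Y]\le\sigma^{|T|}$ for every $T$.

\begin{lemma}[Spread approximation, after~\cite{KZ}]\label{lem:approx}
Every random subset $Y$ of a finite set has a subset $K$, determined by $Y$, such that $\Ent(K)\le\lambda\E|K|+1$ and $Y\setminus K$ is $e^{-\lambda}$-spread conditionally on $K$.
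\end{lemma}
\begin{proof}
Let $\Omega_1$ be the whole probability space. While $\Pr[\Omega_i]>0$, choose $K_i$ to maximize $e^{\lambda|K_i|}\Pr[\Omega_i,\,K_i\subseteq Y]$. Set $K=K_i$ on the event $\Omega_i\cap\{K_i\subseteq Y\}$, and remove this event to form $\Omega_{i+1}$. The $K_i$ are distinct, and maximality gives the spread property. Comparison with $\emptyset$ gives $\Pr[K=K_i]\ge e^{-\lambda|K_i|}\Pr[\Omega_i]$. Hence $\Ent(K)\le\lambda\E|K|+\int_0^1\ln(1/t)\,dt$.
\end{proof}

\begin{lemma}[Spread lemma, after~\cite{ALWZ,FKNP,MNSZ}]\label{lem:spread}
Let $\omega$ be a random object with finite range, and let $Y(\omega)\subseteq X$ be $(\rho/6)$-spread, where $\rho<1$. Let $B$ be the union of $t$ independent sets, each containing every element of $X$ independently with probability $\rho$. Then $\omega$ and $B$ can be coupled so that $\E|Y(\omega)\setminus B|\le2^{-t}\E|Y(\omega)|$.
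\end{lemma}
\begin{proof}
We use induction on $t$; the case $t=0$ is trivial. Draw the first set $B_1$ independently of $\omega$, and write $Y=Y(\omega)$. Draw $\omega'$ from the conditional law of $\omega$ given $Y\cup B_1$, and write $Y'=Y(\omega')$. Then $\omega'$ has the law of $\omega$, and $Y'\setminus B_1\subseteq Y\cap Y'$.

The density of $Y\cup B_1$ with respect to the law of $B_1$ is $Z(y)=\E[\rho^{-|Y|}\mathbf 1[Y\subseteq y]]$, so $\E\ln Z(Y\cup B_1)\ge0$. Let $Y''$ be an independent copy of $Y$. By Bayes' rule,
\begin{align*}
\E\bigl[e^{|Y\cap Y'|-|Y|/2}Z(Y\cup B_1)\bigr]
&=\E\bigl[e^{-|Y|/2}(e/\rho)^{|Y\cap Y''|}\bigr]\\
&\le\E\bigl[e^{-|Y|/2}(1+e/6)^{|Y|}\bigr]\le1.
\end{align*}
Jensen's inequality gives $\E|Y\cap Y'|\le\E|Y|/2$.

Given $B_1$, the set $Y\cap Y'\subseteq Y$ is still $(\rho/6)$-spread. Apply the induction hypothesis to the object $(\omega,\omega')$ and this set, conditionally on $B_1$. The resulting coupling of $\omega'$ with $B$ has the required property.
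\end{proof}

\begin{lemma}[Pinning, after~\cite{BRS,RT}]\label{lem:pin}
For every random $\xi\in\{0,1\}^X$ there is a set $S\subseteq X$ with $|S|\le\sqrt p\,|X|$ and $\E\sum_{u,v}\Cov(\xi_u,\xi_v\mid\xi_S)^2\le|X|/\sqrt p$.
\end{lemma}
\begin{proof}
Start with $S=\emptyset$. While the inequality fails, some $v$ has $\E\sum_u\Cov(\xi_u,\xi_v\mid\xi_S)^2>1/\sqrt p$. Adding $v$ to $S$ lowers $\E\sum_u\Var(\xi_u\mid\xi_S)$ by at least this amount, and that sum starts at no more than $|X|$.
\end{proof}

\subsection{States}

A \emph{state} consists of disjoint sets $X$ and $W$ of \emph{live} and \emph{kept} vertices, and a joint law of a subgraph $\Gamma\subseteq G[X\cup W]$ and an independent set $J$ of $\Gamma$. Its \emph{value} is $\E|J|$, and its \emph{marginals} are $x_v=\Pr[v\in J]$. Its \emph{bias} $h$ is the divergence of the law of $\Gamma$ from that of $\Gs[X\cup W]$.

We change states in three ways.
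\begin{itemize}
\item \emph{Deleting} a vertex removes it from $X$, $\Gamma$ and $J$. This does not increase the bias.
\item \emph{Keeping} a vertex moves it from $X$ to $W$. We charge it for its edges to live vertices, so the total charge bounds the number of edges of $G[X\cup W]$ that touch $W$.
\item \emph{Conditioning} on a variable $\Phi$ gives a random state. On average it preserves the value and adds at most $\Ent(\Phi)$ to the bias.
\end{itemize}
To \emph{pin} a state is to condition on $J\cap S$, with $S$ from Lemma~\ref{lem:pin} applied to the indicator vector of $J\cap X$.

Lemma~\ref{lem:conc} and the variational formula for divergence give
\begin{equation}\label{eq:transfer}
\cost(X\cup W)\le n-\E|J|+2\eps\,\opt+h/\eps .
\end{equation}
The next lemma says that many absent edges cannot be predicted.

\begin{lemma}\label{lem:absent}
Fix a state and a set $F$ of edges of $G[X\cup W]$. If $Z\subseteq F$ is a random set of edges, all absent from $\Gamma$, then $p\,\E|Z|\le\Ent(Z\mid\Gamma\setminus F)+h$.
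\end{lemma}
\begin{proof}
Given $\Gamma\setminus F$, the law of $\Gamma\cap F$ has average divergence at most $h$ from the product law, by the chain rule. Conditioning also on $Z$ adds at most $\Ent(Z\mid\Gamma\setminus F)$. After that, the law is supported on an event of product measure $(1-p)^{|Z|}$, so its divergence is at least $p|Z|$.
\end{proof}

We will run a random process on states, with $O(\lambda^2)$ uses of Lemma~\ref{lem:pin}. All live vertices will lie in the set $X_0$ of vertices of degree at least $1/p$. Lemma~\ref{lem:struct} gives $|E|=O(D_0\,\opt)$, and so $|X_0|=O(\Lambda\,\opt/\eps)$.

We write $\err$ for any nonnegative quantity whose expectation over the process is at most $p^{1/8}\eps^{-O(1)}\opt$. For large $C$ this is at most $\eps^2\opt$. Each pinning set has size $\err$, and the bias will always be $\err$.

\subsection{The \textsc{Thin} step}

Call a state \emph{ready} if it was obtained by pinning and then deleting or keeping vertices, and if every live vertex has $x_v\ge\eps$ and at least $D_1$ live neighbors. The following step applies to a ready state with $X\neq\emptyset$. In that case $|X|\ge1/p$, so absolute constants count as $\err$.

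\begin{quote}
\textbf{Algorithm:} \textsc{Thin}
\begin{enumerate}
\item Put each live $v$ in $R$ independently with probability $\delta_v=\eps/x_v$, independently of $(\Gamma,J)$.
\item Apply Lemma~\ref{lem:approx} to $(J\cap X)\setminus R$, conditionally on $(R,\Gamma-R)$. Call the resulting subset $K_R$, and put $Y=(J\cap X)\setminus(R\cup K_R)$.
\item Let $f_v=\Pr[v\in K_R\mid\Gamma,J]$. Given $(\Gamma,J)$, draw independent bits $\xi_v$ with means $f_v$, independently of $R$. Take $S$ from Lemma~\ref{lem:pin} for $\xi$, and put $\Phi=\xi_S$.
\item Conditionally on $(R,\Gamma-R,K_R)$, apply Lemma~\ref{lem:spread} to the object $(\Gamma,J,\Phi)$ and the set $Y$, with $\rho=6e^{-\lambda}$ and $t=\lceil2\Lambda\rceil$. This gives a set $B$.
\item Remove $Y\setminus B$ from $J$. Condition on $(R,B,\Phi)$, delete $R\cup S$, and keep the rest of $B$.
\end{enumerate}
\end{quote}

Step 4 does not change the joint law of $(R,\Gamma,J,\Phi)$, and $B$ is independent of $(R,\Gamma-R)$. So the bias grows on average by at most $\Ent(\Phi)=\err$. The value drops on average by at most
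\[
\E|J\cap R|+\E|Y\setminus B|+|S|\le2\eps|X|+\err.
\]
A live vertex is kept with probability at most $t\rho=O(\Lambda^{-4})$. All live vertices that remain in $J$ belong to $K_R$.

Define $r_v=\Pr[v\in K_R\mid\Phi]/x_v$ for $v\in X\setminus S$, and $r_v=0$ for $v\in S$.

\begin{lemma}\label{lem:thin}
We have
\[
\text{\rm(a)}\ \ \E|K_R|\le4\eps|X|\sqrt{\Lambda/\lambda}+\err,
\qquad
\text{\rm(b)}\ \ \E\sum_{uv\in E(G[X])}r_ur_v\le4|X|D_1+\err/p .
\]
\end{lemma}
\begin{proof}
Sums over $u\sim v$ run over ordered pairs of adjacent live vertices. By Lemma~\ref{lem:approx},
\begin{equation}\label{eq:predict}
\Ent(K_R\mid R,\Gamma-R)\le\lambda\E|K_R|+1.
\end{equation}
For fixed $(\Gamma,J)$, write $\Pr[u\in K_R,\,v\in R\mid\Gamma,J]=f_u\delta_v+c_{uv}$. The events $v\in R$ are independent, so Bessel's inequality gives $\sum_vc_{uv}^2\le1$. Hence
\begin{equation}\label{eq:bessel}
p\sum_{u\sim v}|c_{uv}|\le p|X|\sqrt{D_0}=\err .
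\end{equation}

\emph{Proof of (a).} For each value of $R$, apply Lemma~\ref{lem:absent} with $F$ the edges touching $R$, and $Z$ the edges between $K_R$ and $J\cap R$. We have $\Ent(J\cap R\mid R)\le\sum_v\delta_vx_v\ln(e/x_v)\le2\eps\Lambda|X|$. With~\eqref{eq:predict}, this gives
\begin{equation}\label{eq:one}
p\,\E\,e(K_R,J\cap R)\le2\eps\Lambda|X|+\lambda\E|K_R|+\err .
\end{equation}
Let $T_u=\sum_{v\in N(u)\cap X}\delta_v\mathbf 1[v\in J]$. By~\eqref{eq:bessel}, the left side of~\eqref{eq:one} is at least $p\sum_u\E[f_uT_u]-\err$. Each $T_u$ has mean at least $\eps D_1$.

Let $\chi$ be the Frobenius norm of the covariance matrix of the indicator vector of $J\cap X$. Because the state was pinned, the mean of $\chi^2$ over the process is at most $|X_0|/\sqrt p$. The squared codegrees in $G[X]$ sum to at most $|X|D_0^3$, so $\sum_u\Var T_u\le\chi\sqrt{|X|D_0^3}$ by Cauchy--Schwarz. Therefore
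\[
p\sum_u\E|T_u-\E T_u|\le p\,|X|^{3/4}D_0^{3/4}\chi^{1/2}=\err .
\]
The left side of~\eqref{eq:one} is thus at least $\eps pD_1\E|K_R|-\err$. Since $\eps pD_1=\sqrt{\lambda\Lambda}\ge2\lambda$, part (a) follows.

\emph{Proof of (b).} Let $R'$ be an independent copy of $R$, and define $K_{R'}$ from the same $(\Gamma,J)$. Let $F$ be the set of edges between $R\setminus R'$ and $R'\setminus R$. Let $Z$ be the set of edges between $K_R\cap R'$ and $K_{R'}\cap R$. Then $Z\subseteq F$, and $Z$ is absent from $\Gamma$ because its endpoints lie in $J$.

Every edge of $F$ touches both $R$ and $R'$. So $\Gamma\setminus F$ determines both $\Gamma-R$ and $\Gamma-R'$. Lemma~\ref{lem:absent}, \eqref{eq:predict} and part (a) give
\[
p\,\E|Z|\le2\lambda\E|K_R|+\err\le8\eps|X|\sqrt{\lambda\Lambda}+\err .
\]
On the other hand, $R$ and $R'$ are independent given $(\Gamma,J)$, so
\[
p\,\E|Z|=p\,\E\sum_{u\sim v}(f_u\delta_v+c_{uv})(f_v\delta_u+c_{vu})
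\ge p\sum_{u\sim v}\delta_u\delta_v\E[f_uf_v]-\err .
\]
For distinct $u,v\notin S$,
\[
\E[f_uf_v\mid\Phi]=\E[\xi_u\xi_v\mid\Phi]=x_ur_u\,x_vr_v+\Cov(\xi_u,\xi_v\mid\Phi).
\]
By Lemma~\ref{lem:pin}, the covariances contribute at most $p|X|\sqrt{D_0/\sqrt p}=\err$. Since $\delta_ux_u=\eps$, we conclude that $p\eps^2\,\E\sum_{u\sim v}r_ur_v\le8\eps|X|\sqrt{\lambda\Lambda}+\err$. This is (b).
\end{proof}

\subsection{Using \textsc{Thin} to prove Theorem~\ref{thm:total}}

\paragraph{The first state.}
Let $\Gamma$ have the law of $\Gs$, and let $J$ be a maximum independent set. The value is $n-\opt$ and the bias is $0$. Keep $V\setminus X_0$, at a charge of at most $n/p$, and pin. By Lemmas~\ref{lem:edges} and~\ref{lem:pin},
\[
\E\sum_{uv\in E(G[X_0])}x_ux_v\le(16\,\opt+\err)/p .
\]
Delete the live vertices with $x_v<\eps$, and then keep those with $x_v\ge1/2$. Each charged edge has $x_ux_v\ge\eps/2$, so the expected charge is $O(\opt/(\eps p))$.

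Since $\E\sum_v(1-x_v)\le\opt$, at most $2\,\opt$ vertices have $x_v<1/2$ on average. So the expected loss of value is at most $2\eps\,\opt$. Also, the number $n_1$ of remaining live vertices has $\E n_1\le2\,\opt$.

\paragraph{The rounds.}
Run $T=\lceil\lambda^2\rceil+2$ rounds. Each round does the following.
\begin{enumerate}
\item Pin, and delete the live vertices with $x_v<\eps$.
\item Except in round $1$, keep the live vertices with $x_v>\Lambda^2\eps$.
\item Repeatedly keep any live vertex with fewer than $D_1$ live neighbors.
\item Except in round $T$, apply \textsc{Thin} if $X\ne\emptyset$.
\end{enumerate}
Over all rounds, Step 1 loses at most $\eps n_1$ in value, and Step 4 loses at most $2T\eps n_1+\err$ on average. By~\eqref{eq:transfer}, the final set $U=X\cup W$ has $\E\,\cost(U)\le(1+O(\eps\lambda^2))\opt$.

Step 3 charges at most $n_1D_1$ in total. By Lemma~\ref{lem:thin}(a), Step 2 keeps on average at most $4n_1\Lambda^{-3/2}+\err$ vertices per round. Step 4 keeps on average $O(n_1\Lambda^{-4})$ per round. Each of these vertices is charged at most $D_0$. So the expected total charge is $O(nD_1)$.

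\paragraph{The live edges.}
Put $\theta=1/\lambda$. For $j\ge2$, after Step 3 of round $j$, let
\[
\Psi_j=\sum_{uv\in E(G[X])}(x_ux_v/\eps^2)^\theta .
\]
Each term lies between $1$ and $\Lambda^{4\theta}<3$. In particular, $\Psi_2\le3n_1D_0$, and $\Psi_T$ bounds the final number of edges between live vertices.

Let $x'_v$ be the marginal after Step 3 of round $j+1$, taken as $0$ if $v$ is no longer live. Then $\E[x'_v\mid\Phi]\le x_vr_v$. The function $(xy)^\theta$ is concave and increasing on the nonnegative quadrant, and $s^\theta\le1-\theta+\theta s$ for all $s\ge0$. Hence
\[
\E\Psi_{j+1}\le\E\sum_{uv}(x_ux_v/\eps^2)^\theta(r_ur_v)^\theta
\le(1-\theta)\E\Psi_j+3\theta\,\E\sum_{uv}r_ur_v .
\]
By Lemma~\ref{lem:thin}(b), the last term is $O(\theta\,\opt\,D_1)$. Therefore
\[
\E\Psi_T\le6e^{-\lambda}D_0\,\opt+O(\opt\,D_1)=O(\opt\,D_1),
\]
and so $\E\,e(U)=O(nD_1)$. Both $e(U)$ and $\cost(U)-\opt$ are nonnegative. By Markov's inequality, some outcome has both at most three times their means. \qed

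\section{Lower Bounds}\label{sec:lower}

Call a vertex set \emph{certified} if every base edge inside it has been queried and found absent. The complement of a correct algorithm's output must be certified, since an unqueried edge may be present.

\subsection{Queries per vertex}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:vertex}]
Let $q=2^{11}$. Let $h$ be the largest power of $q$ with $d:=ph\le\Lambda/(1000\eps)$, and put $\ell=\ln d\ge\Lambda/2$. Let $P$ be an affine space over $\mathbb F_q$ with $h$ points, and let $B$ be the set of its $k\in[h,2h]$ affine hyperplanes. A hyperplane contains $h/q$ points. A point lies in $k/q$ hyperplanes, and two points lie together in at most $k/q^2$. So any $q$ points meet at least $k/2$ hyperplanes.

The base graph consists of a clique on $P$, the incidence edges between $P$ and $B$, and equally many private leaves at each vertex of $B$. Let $A\subseteq B$ be the set of vertices with no realized leaf edge. Choose the number of leaves so that $a=\E|A|\in[32\ell/p,64\ell/p]$. Note that $\opt\le k+h\le3h$.

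Fix a query set with at most $k/(4q)=\Omega(\Lambda/(\eps p))$ edges at each vertex. When $c$ is small, each of the following holds with probability at least $0.9$.
\begin{enumerate}
\item[(i)] $\alpha(\Gs[P])\le4\ell/p$. This is a union bound over sets of size $\lceil4\ell/p\rceil$.
\item[(ii)] Any $q$ points are joined by unqueried edges to at least $a/8$ vertices of $A$. Indeed, they are joined by unqueried edges to at least $k/4$ vertices of $B$. By Chernoff's bound the failure probability is at most $h^qe^{-\ell/p}$, which is small because $\ln h=\ell+\ln(1/p)$.
\item[(iii)] Some $t=\lfloor\ell/(8p)\rfloor$ points, together with $A$, are independent in $\Gs$. Indeed, $|A|\le2a$ with high probability, and then half of the points have at most $4a/q$ neighbors in $A$. Add these greedily to $A$. Until $t$ have been added, each succeeds with conditional probability at least $(1-p)^{4a/q+t}\ge e^{-\ell/2}$. Finally, $(h/2)e^{-\ell/2}\ge2t$, so Chernoff's bound applies.
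\end{enumerate}
Suppose all three hold. By (iii), $\tau(\Gs)\le k+h-|A|-t$.

A certified subset of $A\cup P$ with at least $q$ points has size at most $|A|-a/8+4\ell/p\le|A|$, by (i) and (ii). Any other has size at most $|A|+q$. Also, the output contains each vertex of $B\setminus A$ or one of its leaves. So the output has size at least $k+h-|A|-q$.

The expected excess over $\opt$ is thus at least $0.7(t-q)\ge\ell/(20p)>\eps\,\opt$. Averaging over query sets handles randomized algorithms.
\end{proof}

\subsection{Total queries}

From now on, asymptotics are as $\eps\to0$. Call a $k$-vertex graph $G_0$ \emph{$Q$-hard} if the following holds for some $\Delta>2\eps k$. For every strategy with at most $Q$ queries, with probability at least $3/4$ all certified sets have size at most $\alpha(G_0^\star)-\Delta$.

On disjoint copies of a $Q$-hard graph, a $(1+\eps)$-approximation needs at least $Qn/(4k)$ queries in expectation. Otherwise, by Markov's inequality, a random copy receives more than $Q$ queries with probability at most $1/4$. The expected excess per copy is then at least $\Delta/2>\eps k$. This argument works for both adaptive and non-adaptive algorithms.

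We use Frieze's theorem~\cite{Frieze}: if $p\to0$ and $d=pk\to\infty$, then with probability $1-o(1)$,
\begin{equation}\label{eq:frieze}
\alpha(G(k,p))=\frac{2f(d)+o(1)}p,\qquad f(d)=\ln d-\ln\ln d-\ln2+1 .
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:total}]
Take $G_0=K_k$ with $k=\lfloor1/(4\eps p)\rfloor$, where $\eps,p\to0$. Let $r=\lceil(2f(d)-1)/p\rceil$. A graph with $m$ edges has at most $(2m)^{r/2}/r!$ cliques of size $r$. So after $k^2/8$ non-adaptive queries, the expected number of certified $r$-sets is at most
\[
\Bigl(\frac{ek}{2r}\,e^{-p(r-1)/2}\Bigr)^r\le\Bigl(\frac{\sqrt e}2+o(1)\Bigr)^r=o(1).
\]
By~\eqref{eq:frieze}, $K_k$ is $(k^2/8)$-hard for non-adaptive strategies, with $\Delta=0.9/p$.
\end{proof}

\subsection{Adaptive queries}

Fix $\gamma\in(0,1)$. The next two lemmas give the lower bound $\Omega(\eps^{2\gamma}n(1/(\eps p)+1/\eps^2))$ for all $p\le1/2$. Since $\gamma$ is arbitrary, they prove Theorem~\ref{thm:adaptive}.

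The first lemma adapts to sparse graphs the matching argument for clique queries from~\cite{FGNRT} and~\cite{ABHM}, where the adaptive version is credited to Pham.

\begin{lemma}
If $p\le\eps^{1-\gamma}$, some $k$-vertex graph is $\Omega(k\eps^{\gamma-1}/p)$-hard.
\end{lemma}
\begin{proof}
Take $K_k$ with $k=\lceil1/(\eps p)\rceil$, and put
\[
d=pk,\quad Q=k^2d^{-\gamma},\quad\mu=\gamma/20,\quad
r=\lceil(2-\gamma\mu/2)\ln d/p\rceil,\quad m=\lceil\mu r\rceil.
\]
By~\eqref{eq:frieze}, with $\Delta=\gamma\mu\ln d/(4p)$, it suffices to show that an $r$-set is certified with probability at most $0.01+o(1)$. We may assume the strategy is deterministic and never repeats a query.

For the analysis, mark each query independently with probability $1/m$. With probability at least $0.99$, at most $100Q/m$ queries are marked. Suppose an $r$-set $T$ is certified, chosen without looking at the marks. Scan the queries inside $T$ in time order, building a matching until it has $m$ edges. Call a query \emph{free} if both its endpoints are still unmatched, and add each marked free query to the matching.

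If the matching is never completed, at least $\binom{r-2m}2>2m^2$ queries are free. So with probability $1-o(1)$ it is completed within $2m^2$ free queries.

Describe $T$ by the positions of the matching edges among the marked queries, together with its $r-2m$ unmatched vertices. The number of descriptions is at most
\[
(100eQ/m^2)^m(2ek/r)^{r-2m}\le d^{(1-\gamma\mu)r}.
\]
Given a description, unmatched vertices are \emph{known} from the start, and the others become known after their matching edge is queried. Say that a query \emph{counts} if both its endpoints are already known. A pair in $T$ that does not count either has both ends matched or was free. So at least $\binom r2-4m^2\ge(1-9\mu^2)r^2/2$ queries count, and all of them are absent.

For a fixed description, whether a query counts is decided before its answer is seen. A union bound therefore gives probability at most
\[
\exp\bigl((1-\gamma\mu)r\ln d-p(1-9\mu^2)r^2/2\bigr)\le\exp(-0.3\gamma\mu r\ln d)=o(1).\qedhere
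\]
\end{proof}

\begin{lemma}
If $\eps^{1-\gamma}<p\le1/2$, some $n_0$-vertex graph is $(n_0\eps^{\gamma-2})$-hard.
\end{lemma}
\begin{proof}
The graph forces a choice among many sparse options, and the best option can only be found by examining a large number of them.

\emph{Construction.} Put $\beta=\gamma/20$. By Ruzsa and Szemer\'edi~\cite{RS}, there is a bipartite graph with $k_0$ vertices per side that is an edge-disjoint union of $t_0$ induced matchings of size $r_0$, where $k_0^{1-\beta}\le r_0,t_0\le k_0$. These constants depend only on $\gamma$.

Let $w=\lfloor1/p\rfloor$, and let $m=k_0^b$ be the largest power of $k_0$ with $mw\le\eps^{-2+\gamma/2}$. Take the $b$-th tensor power of the bipartite graph, with both sides $[k_0]^b$, and replace each vertex by $w$ twins. This \emph{core} has $k=2mw$ vertices.

For $i\in[t_0]^b$, let $V_i$ consist of the core vertices whose $j$-th coordinate is covered by matching $i_j$, for every $j$. These $t=t_0^b$ \emph{options} are edge-disjoint. Each induces $r=r_0^b$ disjoint copies of $K_{w,w}$. We have $r,t\ge m^{1-\beta}\ge m\eps^{2\beta}$, and hence $w\ln t=o(r)$.

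For $j\in[b]$ and $a\in[t_0]$, add an edgeless \emph{selector} $Z_{j,a}$ of size $s=(t_0+2)k$. Join it completely to the other selectors $Z_{j,a'}$, and to all core vertices whose $j$-th coordinate is not covered by matching $a$. The whole graph has $n_0=O(k\Lambda)$ vertices.

\emph{Reduction to one option.} Put $Y_i=\alpha(G_0^\star[V_i])$. Clearly $\alpha(G_0^\star)\ge bs+\max_iY_i$. With probability $1-o(1)$, for every selector $Z$, every set of $x\le s-k$ base neighbors of $Z$ has at least $x$ realized neighbors in $Z$. Indeed, this fails with probability at most $bt_0\sum_{x\ge1}(n_0^2e^{-pk})^x$, and $pk\ge m$.

Assume this event, and let $I$ be independent in $G_0^\star$. Choose $i_j$ to maximize $|I\cap Z_{j,i_j}|$, and let $I_j$ be the set of base neighbors of $Z_{j,i_j}$ in $I$. If $|I_j|>s-k$, then each $Z_{j,a}$ has at most $k$ vertices in $I$. This gives $|I_j|\le t_0k<s-k$, a contradiction. So $|I_j|\le s-k$, and $|I\cap Z_{j,i_j}|+|I_j|\le s$. Summing over $j$,
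\begin{equation}\label{eq:option}
|I|\le bs+|I\cap V_i|.
\end{equation}

\emph{The best option.} Each $Y_i$ is a sum of $r$ independent copies of the independence number $\zeta\in[w,2w]$ of a realized $K_{w,w}$. Counting one side and the isolated vertices of the other gives $\E\zeta\ge5w/4$. The Efron--Stein inequality gives $\Var\zeta\le w$. Adding an edge lowers $\zeta$ whenever its endpoints are otherwise isolated, which has constant probability. So Bessel's inequality gives $\Var\zeta=\Omega(pw^2)=\Omega(w)$.

Let $P_i$ be the law of $G_0^\star$ tilted by $e^{\nu Y_i}$. For $0\le\nu\le1/w$, tilting changes the density of each summand by at most a factor $e$. So under $P_i$, the variable $Y_i$ has variance $\sigma^2=\Theta(rw)$ and mean $y\ge5rw/4$, and the divergence of $P_i$ from the true law is $\Theta(\nu^2rw)$. Since $w\ln t=o(r)$, we can choose $\nu$ to make this divergence $(1-\beta/4)\ln t$. Then $\nu^2rw=\Theta(\ln t)$, $e^{\nu\sigma}=t^{o(1)}$, and
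\begin{equation}\label{eq:tilt}
\frac{d\Pr}{dP_i}=t^{-1+\beta/4}e^{-\nu(Y_i-y)} .
\end{equation}
Chebyshev's inequality under $P_i$ now gives $\Pr[Y_i\ge y-2\sigma]\ge t^{-1+\beta/4-o(1)}$. The $Y_i$ are independent, so $\max_iY_i\ge y-2\sigma$ with probability $1-o(1)$.

\emph{The examined options.} Allow $Q=t^{1-\beta}rw^2$ queries. Let $\theta\le1/5$ be a small constant, and let $F_i$ be the event that at least $\theta rw^2$ edges of option $i$ are queried. Then $\sum_i\Pr[F_i]\le t^{1-\beta}/\theta$.

Under $P_i$, given the earlier answers, an edge of option $i$ is present with probability between $e^{-\nu}p$ and $p$. Other edges have their usual law. Put $g=4/\beta$. Each query to option $i$ multiplies the $g$-th moment of the transcript's likelihood ratio by at most $1+O(g^2p\nu^2)$. Stop the transcript when $F_i$ occurs. The $g$-th moment is then at most $t^{O(g^2\theta)}$. For small $\theta$, H\"older's inequality gives $P_i[F_i]\le t^{\beta/4}\Pr[F_i]^{1-1/g}$. By~\eqref{eq:tilt} and concavity,
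\[
\sum_i\Pr[F_i,\ Y_i\ge y-3\sigma]
\le t^{-1+\beta/4+o(1)}\cdot t^{\beta/4}\cdot t^{1/g}\,t^{1-\beta}/\theta=o(1).
\]

A certified set of size $w+x$ in $K_{w,w}$ spans at least $xw$ queried edges. So if $F_i$ fails, certified subsets of $V_i$ have size at most $(1+\theta)rw<y-3\sigma$. By~\eqref{eq:option}, with probability $1-o(1)$ all certified sets have size at most $bs+y-3\sigma\le\alpha(G_0^\star)-\sigma$. Finally,
\[
\sigma/n_0=\Omega(\eps^{1+\beta-\gamma/4}/\Lambda)>2\eps,\qquad
Q/n_0=\Omega(\eps^{6\beta-2+\gamma/2}/\Lambda)\ge\eps^{\gamma-2}.\qedhere
\]
\end{proof}

\section{The Structural Lemma and the Concentration Bound}\label{sec:conc}

\begin{proof}[Proof of Lemma~\ref{lem:struct}]
Build a greedy matching in $\Gs$ by scanning $E$ in a fixed order. Its expected size is at most $\opt$. Let $S$ be the set of vertices matched with probability at least $1/4$, so that $|S|\le8\,\opt$. An edge outside $S$ has both ends unmatched at its turn with probability at least $1/2$. It therefore joins the matching with probability at least $p/2$.
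\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Order $U$, and let block $v$ consist of the edges from $v$ to earlier vertices. Let $Z_v$ be the vertex cover number after the edges of block $v$ are removed, so that $Z-Z_v\in\{0,1\}$. By a theorem of Erd\H os and Gallai~\cite{EG}, an edge-minimal subgraph with cover number $Z$ has at most $2Z$ non-isolated vertices; this was also used in~\cite[Remark~4.5]{vdB}. Hence $\sum_v(Z-Z_v)\le2Z$.

Let $\phi(x)=e^x-x-1$ and $m(\eta)=\E e^{-\eta Z}$. The modified logarithmic Sobolev inequality~\cite[Theorem~6.6]{BLM} states that
\[
\eta m'(\eta)-m(\eta)\ln m(\eta)\le\sum_v\E\bigl[e^{-\eta Z}\phi(\eta(Z-Z_v))\bigr].
\]
For $\eta\le1$ we have $\phi(\eta)\le\eta^2$, so the right side is at most $2\eta^2\E[Ze^{-\eta Z}]\le2\eta^2m(\eta)\E Z$. Thus $\eta^{-1}\ln m(\eta)$ has derivative at most $2\E Z\le2\,\opt$. It tends to $-\E Z$ as $\eta\to0$, and integrating gives the lemma.
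\end{proof}

\section{Concluding Remarks}

We determined the non-adaptive per-vertex complexity of stochastic vertex cover up to a constant factor for $p\le\eps/\Lambda$. We also showed that the total complexity is asymptotically smaller than $n$ times this amount when $p\le\eps^C$. In that range the natural conjecture for the total is $\Theta(n/(\eps p))$, and we have not proved it: a factor $\Lambda^{1/2+o(1)}$ remains. The loss arises because two observers exploit only the edges between two small sets, while each pays for predicting all of $K_R$. For larger $p$, and for adaptive algorithms, our bounds match only up to a factor $\eps^{o(1)}$.

\begin{thebibliography}{99}\small
\bibitem{ABHM} R. Alweiss, C. Ben Hamida, X. He, A. Moreira. On the subgraph query problem. arXiv:1911.04413.
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu, J. Zhang. Improved bounds for the sunflower lemma. \emph{Ann. of Math.} 194, 2021.
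\bibitem{ABGR} A. Azarmehr, S. Behnezhad, A. Ghafari, R. Rubinfeld. Stochastic matching via in-n-out local computation algorithms. STOC 2025.
\bibitem{BRS} B. Barak, P. Raghavendra, D. Steurer. Rounding semidefinite programming hierarchies via global correlation. FOCS 2011.
\bibitem{BBD} S. Behnezhad, A. Blum, M. Derakhshan. Stochastic vertex cover with few queries. SODA 2022. arXiv:2112.05415.
\bibitem{Blum} A. Blum, J. Dickerson, N. Haghtalab, A. Procaccia, T. Sandholm, A. Sharma. Ignorance is almost bliss: near-optimal stochastic matching with few queries. EC 2015.
\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{vdB} J. van den Brand, I. L. G{\o}rtz, C. Pabbaraju, D. Panigrahi, C. Stein, M. Stouras, O. Svensson, A. Vakilian. An optimal algorithm for stochastic vertex cover. arXiv:2603.27795.
\bibitem{DDH} M. Derakhshan, N. Durvasula, N. Haghtalab. Stochastic minimum vertex cover in general graphs: a $3/2$-approximation. STOC 2023. arXiv:2302.02567.
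\bibitem{DSX} M. Derakhshan, M. Saneian, Z. Xun. Query complexity of stochastic minimum vertex cover. ITCS 2025.
\bibitem{EG} P. Erd\H os, T. Gallai. On the minimal number of vertices representing the edges of a graph. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 6, 1961.
\bibitem{FGNRT} U. Feige, D. Gamarnik, J. Neeman, M. R\'acz, P. Tetali. Finding cliques using few probes. arXiv:1809.06950.
\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan, J. Park. Thresholds versus fractional expectation-thresholds. \emph{Ann. of Math.} 194, 2021.
\bibitem{Frieze} A. Frieze. On the independence number of random graphs. \emph{Discrete Math.} 81, 1990.
\bibitem{KW} D. Kleitman, K. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 1982.
\bibitem{KZ} A. Kupavskii, D. Zakharov. Spread approximations for forbidden intersections problems. \emph{Adv. Math.}, 2024.
\bibitem{MNSZ} E. Mossel, J. Niles-Weed, N. Sun, I. Zadik. A second moment proof of the spread lemma. arXiv preprint, 2022.
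\bibitem{Nen} R. Nenadov. Counting sparse induced subgraphs in locally dense graphs. arXiv:2410.18581.
\bibitem{RT} P. Raghavendra, N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012.
\bibitem{RZ} D. Russo, J. Zou. Controlling bias in adaptive data analysis using information theory. AISTATS 2016.
\bibitem{RS} I. Ruzsa, E. Szemer\'edi. Triple systems with no six points carrying three triangles. \emph{Colloq. Math. Soc. J. Bolyai} 18, 1978.
\bibitem{ST} D. Saxton, A. Thomason. Hypergraph containers. \emph{Invent. Math.} 201, 2015.
\bibitem{Seth} C. Seth. A tolerant independent set tester. arXiv:2503.21441.
\end{thebibliography}
\end{document}
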